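\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\arc}{arc}
\DeclareMathOperator{\sag}{sag}
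\DeclareMathOperator{\CAT}{CAT}

\title[The Sharp Chord-Arc Estimate for Graphs]{The Sharp Chord-Arc Estimate for Graphical Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the optimal form of Reznikov's chord-arc estimate for graphs of bounded curvature over a tube around a geodesic. We determine the best bound as a function of his parameter $\delta$, and the exact range of lengths and widths in which any bound holds. We also prove the sharp in-radius bound for graphs. The estimates do not depend on the dimension, on a lower curvature bound for the base, or on its injectivity radius.
\end{abstract}
\maketitle

\section{Introduction}

Chord-arc estimates measure how much longer than a chord the shortest path in a hypersurface can be. They appear in harmonic analysis, in the work of David \cite{Dav} and Semmes \cite{Sem}, and in the study of embedded minimal and constant mean curvature disks by Colding--Minicozzi \cite{CM} and Meeks--Tinaglia \cite{MT}. Reznikov \cite{Rez} recently proved one for graphs of bounded curvature and arbitrary slope, and deduced a lower bound for their in-radius. This paper gives the sharp versions of both results.

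Let $N$ be a complete connected Riemannian $n$-manifold with sectional curvature at most $K$, where $K\ge0$. Let $\Sigma\subset N\times\RR$ be the graph of a smooth function $u$ on an open set $\Omega\subset N$, and put $\hat x=(x,u(x))$. Unless we say otherwise, the second fundamental form satisfies $|A_\Sigma(v,v)|\le\kappa|v|^2$ for a constant $\kappa>0$. Let $\gamma$ be a minimizing geodesic from $x$ to $y$, of length $r$, whose open neighborhood $B_\varepsilon(\gamma)$ lies in $\Omega$, with $0<\varepsilon\le r$. Write
\[
h:=|u(y)-u(x)|,\qquad d:=d_{N\times\RR}(\hat x,\hat y)=\sqrt{r^2+h^2},\qquad \delta:=r^2(\kappa\varepsilon^{-1}+K).
\]
Theorem 1.1 of \cite{Rez} states that $d_\Sigma(\hat x,\hat y)\le(1+C\delta)d$ if $\delta$ is sufficiently small. There $C$ depends on $n$, and $K$ must bound the whole curvature tensor.

The optimal bound is the length of a plane curve: a circular arc, preceded by a vertical segment if $h$ is large. For $k>0$ and $kr\le2$, set
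\[
H_k(r):=\sqrt{2r/k-r^2},\qquad E_k(r):=k^{-1}\arccos(1-kr)-H_k(r),
\]
\[
\Lambda_k(r,h):=\begin{cases}\dfrac2k\arcsin\Bigl(\dfrac k2\sqrt{r^2+h^2}\Bigr)&\text{if }h\le H_k(r),\\[2mm] h+E_k(r)&\text{if }h\ge H_k(r).\end{cases}
\]

\begin{theorem}[Sharp chord-arc estimate]\label{thm:sharp}
If $\delta\le2$, then
\[
d_\Sigma(\hat x,\hat y)\le\Lambda_{\delta/r}(r,h)\le\Psi(\delta)\,d,\qquad \Psi(\delta):=\sqrt{1+\bigl(E_1(\delta)/\delta\bigr)^2}.
\]
The first bound is optimal for every $r$, $h$ and $\delta\in(0,2]$, and the factor $\Psi(\delta)$ is optimal for every such $\delta$. Moreover
\[
\Psi(\delta)=1+\frac\delta9+O(\delta^2),\qquad \Psi(\delta)\le1+C_*\delta,\qquad C_*:=\frac{\sqrt{\pi^2+4}-2}{4}=0.431\ldots,
\]
and $\Psi(2)=1+2C_*$.
\end{theorem}

An estimate persists beyond $\delta=2$. In the model plane of curvature $K$, let $R<\pi/(2\sqrt K)$ be the radius of a circle of geodesic curvature $\kappa$. Thus $R=K^{-1/2}\operatorname{arccot}(\kappa K^{-1/2})$, or $R=1/\kappa$ if $K=0$. Consider the minor arc of this circle cut off by a chord of length $a\le2R$. Let $\arc(a)$ be its length and $\sag(a)$ its greatest distance from the chord.

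\begin{theorem}[Sharp range]\label{thm:range}
Suppose that
\begin{equation}\label{eq:range}
r\le2R\qquad\text{and}\qquad\varepsilon\ge\sag(r).
\end{equation}
Then
\begin{enumerate}[label=(\roman*)]
\item $d_\Sigma(\hat x,\hat y)\le h+\arc(r)$;
\item $d_\Sigma(\hat x,\hat y)\le\bigl(1+C_*\min(\delta,2)\bigr)d$;
\item $d_\Sigma(\hat x,\hat y)\le\Bigl(1+\dfrac{60\,\kappa r^2}{\varepsilon\cos(\sqrt K\,r/2)}\Bigr)d$.
\end{enumerate}
Conversely, if $n\ge2$ and the numbers $\kappa,K,r,\varepsilon$ violate \eqref{eq:range}, then there are examples with $d_\Sigma(\hat x,\hat y)/d$ arbitrarily large.
\end{theorem}

Condition \eqref{eq:range} holds whenever $\delta\le2$. For $K=0$ and $\kappa\varepsilon\le1$ it says exactly that $\delta\le8-4\kappa\varepsilon$. So the largest possible ratio is either at most $\sqrt{1+\pi^2/4}$ or infinite. Part (iii) shows that the term $Kr^2$ in $\delta$ is not needed: the ratio tends to $1$ with $\kappa$, even on a curved base.

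The proof moves two points along $\gamma$, keeping them at equal height, and follows a geodesic of $\Sigma$ between them by continuity. These geodesics bypass every hill and valley of $u\circ\gamma$, which gives (i). A convex barrier then straightens the resulting path, and a one-dimensional induction produces $\Lambda$.

Our last result concerns the in-radius $r_*(p)$ (Definition~\ref{def:inradius}). Theorem 1.2 of \cite{Rez} gives $r_*(\hat x)^{-1}\le C(\kappa+K^{1/2})+4/\min\{d(x,\partial\Omega),\inj(N)\}$.

\begin{theorem}[Sharp in-radius bound]\label{thm:inradius}
Orient $\Sigma$ in either way, and assume only the one-sided bound $A_\Sigma\le\kappa g_\Sigma$. Then for all $x\in\Omega$,
\[
r_*(\hat x)\ge\min\bigl\{R,\tfrac12d(x,\partial\Omega)\bigr\}.
\]
For $n\ge2$ neither term can be increased. Here $R^{-1}\le\kappa+\frac2\pi K^{1/2}$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:sharp} is optimal as a function of $(r,h,\delta)$, and the extremal examples have $K=0$ and $\varepsilon=r$. We do not determine the best bound for each prescribed $\varepsilon/r<1$ or $K>0$. The constant $60$ is not optimized.
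\end{remark}

\subsection*{Examples and applications}
The optimality statements are proved in Section~\ref{sec:examples}. In Section~\ref{sec:apps} we obtain tubular neighborhoods, and remove the injectivity radius from the uniform area estimate of \cite{Rez}.

\subsection*{Related work}
Comparing a curve of bounded curvature with a circular arc goes back to Schwarz and Schur. Sharp comparisons of length, base angle and width in $\CAT(K)$ spaces are due to Alexander and Bishop \cite{AB}. Lemmas~\ref{lem:angle} and~\ref{lem:width} are smooth cases of these, which we reprove. A circular arc also serves as a barrier in \cite{Rez}. Boissonnat, Lieutier and Wintraecken \cite{BLW} characterize closed Euclidean sets of reach at least $1/\kappa$ by the bound $\frac2\kappa\arcsin\frac{\kappa d}2$ on intrinsic distances for $d<2/\kappa$. In our setting $d$ is unrestricted, and the graph is given only over a thin tube.

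Theorem~\ref{thm:inradius} is a rolling theorem in the sense of Blaschke; see Howard \cite{How} for Riemannian versions. For Euclidean graphs, the principle that local rolling implies global rolling is known from the theory of milling \cite{GWP}, and we claim no novelty for entire graphs over $\RR^n$. Reznikov \cite[Remark 1.4]{Rez} announces an approach to such estimates without a chord-arc bound. Our proof does not use one either.

\section{Curves at the Curvature Scale}\label{sec:curves}

This section controls the length and position of curves of bounded geodesic curvature. Put
\[
\sn a=\frac{\sin(\sqrt Ka)}{\sqrt K},\qquad\cs a=\cos(\sqrt Ka),\qquad\tn a=\frac{\sn a}{\cs a},\qquad\md a=\int_0^a\sn .
\]
For $K=0$ these are $a$, $1$, $a$, $a^2/2$, and $\pi/\sqrt K$ means $\infty$. We have $\cs=1-K\md$, $\md a=\sn a\tn(a/2)$ and $\kappa\tn R=1$. Trigonometry in the model plane gives
\begin{equation}\label{eq:arc}
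\arc(a)=\int_0^a\frac{db}{\sqrt{1-\kappa^2\tn^2(b/2)}}=2\sn R\,\arcsin\frac{\sn(a/2)}{\sn R}.
\end{equation}
So $\arc$ is convex, $a\le\arc(a)\le\pi a/2$, and $\arc(2R)=\pi/\sqrt{K+\kappa^2}$. Likewise $w=\sag(a)$ is the solution in $[0,R]$ of
\begin{equation}\label{eq:sag}
\sn w-\kappa\md w=\kappa\,\frac{\md(a/2)}{\cs(a/2)}.
\end{equation}
The left side increases on $[0,R]$, so $\sag$ is strictly increasing. Also $\sag(a)\le a/2$.

Fix $m\in N$. Let $X\subset T_mN$ be the open ball of radius $\pi/(2\sqrt K)$ about the origin, which we also call $m$, with the metric pulled back by $\exp_m$. Let $Y$ be $X$ or $X\times\RR$. It is a $\CAT(K)$ space with unique geodesics; the standard facts we need about it are collected in Proposition~\ref{prop:comparison}. A \emph{$\kappa$-arc} is a curve in $Y$ of constant speed and geodesic curvature at most $\kappa$. Constant curves are allowed.

\begin{lemma}\label{lem:angle}
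Let $c:[0,L]\to Y$ have unit speed and geodesic curvature at most $k$. Suppose that $\rho(s):=d(c(0),c(s))$ satisfies $\rho<\pi/\sqrt K$ and $k\tn(\rho/2)<1$ throughout. Then the angle $\alpha=\arccos\rho'$ is acute, $\sin\alpha\le k\tn(\rho/2)$, and
\[
L\le\int_0^{\rho(L)}\frac{db}{\sqrt{1-k^2\tn^2(b/2)}}.
\]
In particular, a $\kappa$-arc in a ball of radius less than $R$, with chord of length $a$, has length at most $\arc(a)$.
\end{lemma}
\begin{proof}
Work on the maximal initial interval where $\rho'>0$. The acceleration of $c$ is orthogonal to $c'$, so Hessian comparison gives $\rho''\ge(\cs\rho/\sn\rho)\sin^2\alpha-k\sin\alpha$. Hence $Z:=\sn^2\rho\,(1-\rho'^2)$ satisfies $Z'\le2k\sqrt Z\,(\md\rho)'$. Integration gives $\sqrt Z\le k\md\rho$, that is, $\sin\alpha\le k\tn(\rho/2)$. So $\rho'$ cannot reach zero, and $\rho'\ge\sqrt{1-k^2\tn^2(\rho/2)}$ on all of $[0,L]$.
\end{proof}

\begin{lemma}\label{lem:width}
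Suppose that a $\kappa$-arc $c$ has chord of length $a<2R$, and lies in the closed ball having this chord as a diameter. Then $c$ stays within distance $\sag(a)$ of the chord.
\end{lemma}
\begin{proof}
Let $z$ be a point of $c$ at maximal distance $w$ from the chord, and let $z'$ be its nearest point on the chord. We may assume $w>0$. Then $w<R$, and the geodesic $zz'$ is orthogonal to $c$ at $z$. Let $p$ be the endpoint nearer to $z'$, and put $e=d(p,z')\le a/2$ and $b=d(p,z)$.

Apply Lemma~\ref{lem:angle} to $c$ starting from $p$. It shows that $z'\neq p$, and that the angle of the triangle $pzz'$ at $z$ has cosine at most $\kappa\tn(b/2)$. The angle at $z'$ is at least $\pi/2$. The $\CAT(K)$ law of cosines at these two vertices gives
\[
\md e\ge\md w+(\cs w-\kappa\sn w)\md b,\qquad\md b\ge\md e+\cs e\,\md w .
\]
Since $\cs w>\kappa\sn w$, we may substitute the second inequality into the first. Using $\md w\,(1+\cs w)=\sn^2w$, we obtain
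\[
\cs e\,\sn^2w\le\kappa\sn w\,(\md e+\cs e\,\md w).
\]
Thus $\sn w-\kappa\md w\le\kappa\md e/\cs e$, and \eqref{eq:sag} gives $w\le\sag(2e)\le\sag(a)$.
\end{proof}

\begin{definition}
A compact set $Q\subset Y$ is \emph{$\kappa$-convex} if it has an open neighborhood $U$ such that every $\kappa$-arc in $U$ with endpoints in $Q$ lies in $Q$.
\end{definition}

The intersection of two $\kappa$-convex sets is $\kappa$-convex. A compact ball $\overline B(o,a)$ with $a<R$ is $\kappa$-convex, with $U=B(o,R)$. Indeed, if $\rho=d(o,\cdot)<R$ along a unit speed $\kappa$-arc, then $(\md\rho)''\ge\cs\rho-\kappa\sn\rho>0$. Balls are too wide for a thin tube, so we also need the following barrier.

\begin{proposition}\label{prop:barrier}
Let $\gamma\subset X$ be a geodesic of length $r<\pi/\sqrt K$ with midpoint $m$. On $X$ put $f=d(\cdot,\gamma)$ and $\rho=d(\cdot,m)$. For $h\ge0$ set $d=\sqrt{r^2+h^2}$ and
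\[
\Gamma:=\frac{d}{2\cs(r/2)}\sqrt{1+Kd^2/16}.
\]
If $\lambda>0$ satisfies $\lambda>\kappa(1+\lambda\Gamma)$, there is a $\kappa$-convex set $Q\subset X\times\RR$ containing $\gamma\times[-h/2,h/2]$ on which
\[
\sn f\le\frac{\lambda d^2}{8\cs(r/2)},\qquad\text{and}\qquad\sn f\le\frac{\lambda h^2}8\quad\text{where }\rho\ge r/2.
\]
\end{proposition}
\begin{proof}
Let $t$ be the coordinate on $\RR$. With $\beta:=(1+Kh^2/8)/\cs(r/2)$, define
\[
G:=\beta\bigl(\md\rho-\md(r/2)\bigr)+\frac{t^2}2-\frac{h^2}8,\qquad F:=\sn f+\lambda G,\qquad Q:=\{F\le0\}.
\]
Then $Q$ contains the rectangle and lies in $\{G\le0\}$. Both bounds on $\sn f$ follow from $\sn f\le-\lambda G$; for the first, note that
\[
\beta\md(r/2)+\frac{h^2}8=\frac{\md(r/2)+h^2/8}{\cs(r/2)}.
\]
The choice of $\beta$ gives the identity
\begin{equation}\label{eq:G}
\beta\cs\rho=1+K(t^2/2-G).
\end{equation}
So $\cs\rho\ge1/\beta$ on $Q$, and $Q$ is compact.

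Next, $|\nabla G|^2=\beta^2\sn^2\rho+t^2$. If $K>0$ and $G\le0$, then \eqref{eq:G} gives
\[
|\nabla G|^2\le\frac{\beta^2-1}K=\frac{\sn^2(r/2)+h^2/4+Kh^4/64}{\cs^2(r/2)}\le\Gamma^2.
\]
If $K=0$, the set $\{G\le0\}$ is a ball of radius $d/2=\Gamma$, and again $|\nabla G|\le\Gamma$ there. Hence the open set
\[
U:=\{\lambda-KF>\kappa(1+\lambda|\nabla G|)\}
\]
contains $Q$.

Along a unit speed geodesic with horizontal speed $\zeta$, Proposition~\ref{prop:comparison} and \eqref{eq:G} give, in the sense of distributions,
\[
F''\ge(-K\sn f+\lambda\beta\cs\rho)\zeta^2+\lambda(1-\zeta^2)\ge\lambda-KF\zeta^2 .
\]
Suppose that $F$ has a positive interior maximum along a unit speed $\kappa$-arc $c$ in $U$, say at $c(0)$. The points $c(\pm s)$ are within $\kappa s^2/2+o(s^2)$ of the corresponding points on the tangent geodesic. Since $\sn f$ is $1$-Lipschitz,
\[
F(c(s))+F(c(-s))-2F(c(0))\ge\bigl(\lambda-KF-\kappa(1+\lambda|\nabla G|)\bigr)\big|_{c(0)}\,s^2+o(s^2).
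\]
This is positive for small $s$, a contradiction.
\end{proof}

\section{Chord-Arc Bound}\label{sec:chord-arc}

Here we prove the inequalities of Theorems~\ref{thm:sharp} and~\ref{thm:range}. Parametrize $\gamma$ by $[0,r]$ and put $v=u\circ\gamma$. We begin with some reductions.

All the claimed bounds are continuous in the data. Replace $y$ by $\gamma(r')$ and $\varepsilon$ by $\min(\varepsilon,r')$, and let $r'\uparrow r$. This lets us assume $\delta<2$ in Theorem~\ref{thm:sharp}, and strict inequalities in \eqref{eq:range}.

The condition $\delta<2$ implies these strict inequalities. To see this, scale so that $r=1$. Then $\kappa/\cs(1/2)\le\varepsilon(\delta-K)/(1-K/8)\le\varepsilon\delta<2\varepsilon$. So $\kappa\tn(1/2)<1$, which means $r<2R$. The right side of \eqref{eq:sag} is at most $\varepsilon/4$. The left side equals $\sn w\,(1-\kappa\tn(w/2))\ge\frac12\sn w\ge w/\pi$. Thus $\sag(r)<\varepsilon$.

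Now choose $\psi\in C_c^\infty(\Omega)$ with $\psi(\gamma(s))=s$. By Sard's theorem, $(u+\eta\psi)\circ\gamma$ has only nondegenerate critical points for almost every $\eta$. As $\eta\to0$, the curvature bounds and intrinsic distances of these graphs tend to those of $\Sigma$. So we may assume from now on that
\begin{equation}\label{eq:standing}
r<2R,\qquad\sag(r)<\varepsilon,\qquad v\text{ has finitely many critical points}.
\end{equation}

Finally, let $m$ be the midpoint of $\gamma$, and lift $\gamma$ to the ball $X$ of Section~\ref{sec:curves}. The function $u\circ\exp_m$ is defined on $\{f<\varepsilon\}\subset X$, where $f=d(\cdot,\gamma)$. Paths in its graph project to paths of equal length in $\Sigma$. We therefore work with this graph and keep the name $\Sigma$. Its geodesics are $\kappa$-arcs.

\subsection*{Points at equal height}
We use the mountain climbing lemma \cite{Whi} in the following form. Suppose that $v$ is continuous and piecewise strictly monotone on $[a,b]$, that $v(a)=v(b)$, and that $v\ne v(a)$ on $(a,b)$. Then there are continuous functions $a_\theta\le b_\theta$ of $\theta\in[0,1]$, with values in $[a,b]$, such that
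\[
a_0=b_0,\qquad a_1=a,\qquad b_1=b,\qquad v(a_\theta)=v(b_\theta).
\]

\begin{lemma}\label{lem:level}
Suppose that $0\le a<b\le r$, that $v(a)=v(b)$, and that $v\ne v(a)$ on $(a,b)$. Then the points over $\gamma(a)$ and $\gamma(b)$ are joined by a geodesic of $\Sigma$ of length at most $\arc(b-a)$. It lies in every $\kappa$-convex set that contains $\gamma([a,b])\times\{v(a)\}$.
\end{lemma}
\begin{proof}
Let $p_\theta,q_\theta\in\Sigma$ lie over $\gamma(a_\theta),\gamma(b_\theta)$. The chord $p_\theta q_\theta$ is a horizontal copy of a piece of $\gamma$. Let $\mathcal B_\theta$ be the closed ball with this chord as a diameter. Let $\mathcal G$ be the space of pairs $(\theta,c)$, where $c:[0,1]\to\mathcal B_\theta$ is a geodesic of $\Sigma$ from $p_\theta$ to $q_\theta$.

By Lemmas~\ref{lem:angle} and~\ref{lem:width}, each such $c$ has length at most $\arc(b-a)$ and lies over the set $\{f\le\sag(r)\}\cap\overline B(m,r/2)$. This is a compact subset of $\{f<\varepsilon\}$, so $\mathcal G$ is compact.

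By the Gauss equation, the sectional curvature of $\Sigma$ is at most $K+\kappa^2$. Since $\arc(b-a)<\pi/\sqrt{K+\kappa^2}$, the endpoints of $c$ are not conjugate along $c$. So for $\theta'$ near $\theta$ there is a unique geodesic near $c$ from $p_{\theta'}$ to $q_{\theta'}$, and it varies continuously. It lies in the open ball of radius $R$ concentric with $\mathcal B_{\theta'}$, hence in $\mathcal B_{\theta'}$.

Thus $\mathcal G\to[0,1]$ is a proper local homeomorphism, and so a covering. Lifting $[0,1]$ gives a continuous family $c_\theta$ with $c_0$ constant, and $c_1$ is the required geodesic.

Let $Q$ be a $\kappa$-convex set as in the statement. Translate each $c_\theta$ vertically so that its endpoints have height $v(a)$. We get a continuous family of $\kappa$-arcs with endpoints in $Q$. The set of $\theta$ for which the arc lies in $Q$ is closed, is open by $\kappa$-convexity, and contains $0$. So it contains $1$.
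\end{proof}

\begin{proposition}\label{prop:additive}
We have $d_\Sigma(\hat x,\hat y)\le h+\arc(r)$. Moreover, let $Q\subset\{f<\varepsilon\}\times\RR$ be a $\kappa$-convex set containing the rectangle $P$ over $\gamma$ between the heights $u(x)$ and $u(y)$. Then $Q$ contains a geodesic of $\Sigma$ from $\hat x$ to $\hat y$ of length at most $h+\arc(r)$.
\end{proposition}
\begin{proof}
We may assume $v(0)\le v(r)$. The function $\bar v(s):=\min\{v(r),\max_{[0,s]}v\}$ is nondecreasing and agrees with $v$ at $0$ and $r$. It is constant on each component of $\{v\ne\bar v\}$. Each component contains a critical point of $v$, so there are finitely many, of lengths $r_i$.

Over each component, replace the lift of $\gamma$ to $\Sigma$ by the geodesic of Lemma~\ref{lem:level}. The rest of the lift is monotone in height, lies in $P$, and has length at most $h+r-\sum r_i$. The function $\arc(a)-a$ is nonnegative, convex and zero at $0$. So the new path has length at most
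\[
h+r+\sum_i\bigl(\arc(r_i)-r_i\bigr)\le h+\arc(r).
\]

By Lemma~\ref{lem:level}, this path lies in the compact set $\Sigma\cap Q$. Take a shortest path from $\hat x$ to $\hat y$ in that set. Sufficiently close points of $\Sigma\cap Q$ are joined by a minimizing geodesic of $\Sigma$, which lies in $Q$ by $\kappa$-convexity. So the shortest path is locally minimizing in $\Sigma$, and is a geodesic.
\end{proof}

\subsection*{Short chords}
Scale so that $r=1$; then $\varepsilon\le1$ and $K<\pi^2$. Consider a subsegment of $\gamma$ of length $r'$. Let $p,q\in\Sigma$ be the points over its ends, $h'$ their difference in height, and $d'=\sqrt{r'^2+h'^2}$. The subsegment satisfies \eqref{eq:standing} with the same $\varepsilon$. We lift at its own midpoint, and apply Propositions~\ref{prop:barrier} and~\ref{prop:additive} to it after centering its rectangle at height $0$. Note that $h'\le H_k(r')$ means $d'^2\le2r'/k$.

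\begin{lemma}\label{lem:short}
If $\delta<2$ and $d'^2\le2/\delta$, then $d_\Sigma(p,q)\le\frac2\delta\arcsin\frac{\delta d'}2$.
\end{lemma}
\begin{proof}
Put $\theta=K/\delta\in[0,1)$, so that $\kappa=\varepsilon\delta(1-\theta)$ and $Kd'^2\le2\theta$. For $b\le d'$ we have $\cs(b/2)\ge1-\theta/4$, and therefore $\kappa\tn(b/2)\le\delta b/2<1$. So $d'<2R$, and \eqref{eq:arc} gives $\arc(d')\le\frac2\delta\arcsin\frac{\delta d'}2$.

The closed ball $\mathcal B$ with diameter $pq$ is $\kappa$-convex and contains the rectangle. By Lemma~\ref{lem:angle}, it suffices to join $p$ to $q$ by a geodesic of $\Sigma$ inside $\mathcal B$. If $d'<2\varepsilon$, Proposition~\ref{prop:additive} applies with $Q=\mathcal B$. If $d'\ge2\varepsilon$, then
\[
\kappa\Gamma\le\frac{\varepsilon\delta d'}2\cdot\frac{(1-\theta)\sqrt{1+\theta/8}}{1-\theta/4}\le\frac{\delta d'^2}4\le\frac12 .
\]
So Proposition~\ref{prop:barrier} applies with $\lambda=3\kappa$. On the resulting set $Q$,
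\[
\sn f\le\frac34\,\varepsilon\,\frac{1-\theta}{1-\theta/4}<\varepsilon\Bigl(1-\frac\theta3\Bigr)\le\sn\varepsilon ,
\]
where we used $K\le2\theta$ and $\varepsilon\le1$. Both $f$ and $\varepsilon$ are less than $\pi/(2\sqrt K)$, so $f<\varepsilon$ on $Q$. Now apply Proposition~\ref{prop:additive} to $Q\cap\mathcal B$.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:range}(iii). In it, $d'$ may exceed $\pi/\sqrt K$.

\begin{lemma}\label{lem:short2}
Let $\tau:=\kappa/(\varepsilon\cs(1/2))$. If $\tau<1/36$ and $d'^2\le1/(36\tau)$, then $d_\Sigma(p,q)\le(1+14\tau)d'$.
\end{lemma}
\begin{proof}
Put $D^2=1/(36\tau)>1$ and $\omega=\cs(r'/2)\ge\cs(1/2)$. Then $\kappa D^2\le\varepsilon\omega/36$, and $\kappa\Gamma\le\kappa D^2/\omega\le1/36$. So Proposition~\ref{prop:barrier} applies with $\lambda=2\kappa$. On $Q$ we have $f\le\frac\pi2\sn f\le\pi\kappa D^2/(8\omega)<\varepsilon$.

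Proposition~\ref{prop:additive} gives a geodesic $(z,t):[0,1]\to Q$ of $\Sigma$ from $p$ to $q$, of length $L\le h'+\pi r'/2\le2d'$. Its ambient acceleration is at most $\mu:=\kappa L^2\le\omega/9$. Where $\rho\ge r'/2$, the second bound of Proposition~\ref{prop:barrier} gives $\rho-r'/2\le f\le\pi\kappa h'^2/8\le\mu/2$. So the curve $z$ has diameter at most $r'+\mu$.

We claim that $|z'|\le\bar r:=r'+2\mu$ somewhere. If not, $z$ has length greater than $\bar r$ and geodesic curvature at most $k:=\mu/\bar r^2$. For $b\le r'+\mu$ we have $\cs(b/2)\ge\omega-\pi\mu/2\ge\omega/2$, and hence
\[
k\tn(b/2)\le\frac\mu{\bar r\omega}\le\frac34 .
\]
The last step uses $\bar r\ge2\mu$ and $\omega\ge1/\sqrt2$ if $r'\le1/2$, and $\mu\le\omega/9$ otherwise. Since $(1-a^2)^{-1/2}\le1+a^2$ for $|a|\le3/4$, Lemma~\ref{lem:angle} bounds the length of $z$ by
\[
r'+k^2\int_0^{r'}\tn^2(b/2)\,db\le r'+\frac{kr'^2}2\,k\tn(r'/2)\le r'+\frac\mu2 .
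\]
This contradiction proves the claim.

It follows that $|z'|\le r'+3\mu$ everywhere. At some time $|t'|=h'$, by the mean value theorem. Evaluating the constant speed $L$ at that time, we get
\[
L^2\le(r'+3\mu)^2+h'^2\le d'^2+7\mu\le(1+28\kappa)d'^2 .
\]
Finally $\kappa\le\tau$.
\end{proof}

\subsection*{From short chords to all chords}
The remaining step is one-dimensional.

\begin{lemma}\label{lem:chain}
Let $k>0$ and $kr<2$. Let $v$ be a Lipschitz function on $[0,r]$, and let $\sigma$ be a metric on $[0,r]$. If
\[
\sigma(a,b)\le\Lambda_k\bigl(b-a,|v(b)-v(a)|\bigr)
\]
for all $a<b$ with $|v(b)-v(a)|\le H_k(b-a)$, then this inequality holds for all $a<b$.
\end{lemma}
\begin{proof}
Scale so that $k=1$, and drop the subscript. The graph of $H$ on $[0,2]$ is a unit semicircle, with arclength function $H+E$. The derivative $E'(a)=\sqrt{a/(2-a)}$ is increasing, so $E$ is superadditive. As $v$ is Lipschitz, there is $\eta>0$ such that $|v(b)-v(a)|<H(b-a)$ whenever $0<b-a\le\eta$.

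Replacing $v$ by $-v$ if needed, it suffices to show that
\begin{equation}\label{eq:steep}
v(b)-v(a)\ge H(b-a)\quad\Longrightarrow\quad\sigma(a,b)\le v(b)-v(a)+E(b-a).
\end{equation}
We use induction on $\lfloor(b-a)/\eta\rfloor$; the statement is vacuous if $b-a\le\eta$. By the intermediate value theorem there is $a'\in(a+\eta,b]$ with $v(a')-v(a)=H(r_1)$, where $r_1=a'-a$. The hypothesis gives $\sigma(a,a')\le H(r_1)+E(r_1)$. So we may assume $r_2:=b-a'>0$. With $h_2:=v(b)-v(a')$, it remains to prove
\begin{equation}\label{eq:rest}
\sigma(a',b)\le h_2+E(r_1+r_2)-E(r_1).
\end{equation}
If $h_2\ge H(r_2)$, this follows from the induction hypothesis and superadditivity.

Otherwise $h_0\le h_2<H(r_2)$, where $h_0:=H(r_1+r_2)-H(r_1)$. The function $H$ is subadditive and symmetric about $1$, so $H(r_1)\le H(r_1+r_2)+H(r_2)$. Thus $h_0\ge-H(r_2)$, and the hypothesis applies to the pair $a',b$. It gives $\sigma(a',b)\le h_2+g(h_2)$, where
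\[
g(t):=2\arcsin\bigl(\tfrac12\sqrt{r_2^2+t^2}\bigr)-t .
\]
For $|t|\le H(r_2)$ we have $(r_2^2+t^2)^2\le4r_2^2$, which gives $g'(t)\le0$. So $g(h_2)\le g(h_0)$. The vector $(r_2,h_0)$ is the chord of the semicircle between the abscissas $r_1$ and $r_1+r_2$. Hence $g(h_0)=E(r_1+r_2)-E(r_1)$, and \eqref{eq:rest} follows.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:sharp}]
Scale so that $r=1$, and let $\sigma(a,b)$ be the distance in the original graph $\Sigma$ between the points over $\gamma(a)$ and $\gamma(b)$. Lemma~\ref{lem:short} verifies the hypothesis of Lemma~\ref{lem:chain} with $k=\delta$. So $d_\Sigma(\hat x,\hat y)\le\Lambda_\delta(1,h)$.

For $h\ge H_\delta(1)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ratio}
\Lambda_\delta(1,h)\le\sqrt{1+E_\delta(1)^2}\,\sqrt{1+h^2}=\Psi(\delta)\sqrt{1+h^2}.
\end{equation}
The same bound holds for smaller $h$, because $\arcsin(a)/a$ is increasing. Equality holds at $h=1/E_\delta(1)$. This value is at least $H_\delta(1)$, since $E_\delta(1)\le E_\delta'(1)=1/H_\delta(1)$ by convexity.

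Finally, $\Psi(\delta)^2=1+\delta J(\delta)^2$, where $J(\delta):=\int_0^1\sqrt{a/(2-\delta a)}\,da$. We have $J(0)^2=2/9$ and $J(2)^2=\pi^2/8$, which gives the expansion of $\Psi$ and its value at $2$. The function $J^2$ is convex. The inequality $J(\delta)^2\le2C_*+C_*^2\delta$ holds at $0$ and is an equality at $2$, so it holds on $[0,2]$. This says that $\Psi(\delta)\le1+C_*\delta$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:range}]
Part (i) is Proposition~\ref{prop:additive}. It implies
\[
d_\Sigma(\hat x,\hat y)\le h+\pi r/2\le\sqrt{1+\pi^2/4}\,d=(1+2C_*)d.
\]
Together with Theorem~\ref{thm:sharp}, this proves (ii).

For (iii), scale so that $r=1$, and let $\tau$ be as in Lemma~\ref{lem:short2}. If $\tau\ge1/36$, then $2C_*\le60\tau$ and we are done. Otherwise Lemma~\ref{lem:short2} verifies the hypothesis of Lemma~\ref{lem:chain} for the metric $\sigma/(1+14\tau)$ and $k=72\tau$. By \eqref{eq:ratio},
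\[
d_\Sigma(\hat x,\hat y)/d\le(1+14\tau)\Psi(72\tau)\le(1+14\tau)(1+32\tau)\le1+60\tau .\qedhere
\]
\end{proof}

\section{In-Radius Bound}\label{sec:inradius}

We follow the definition in \cite{Rez}. For a unit normal $\nu$, our sign convention is $A_\Sigma(v,v)=\langle\nabla_v\nu,v\rangle$. The distance $d(x,\partial\Omega)$ is infinite if $\Omega=N$.

\begin{definition}\label{def:inradius}
The \emph{in-radius} $r_*(p)$ is the supremum of those $a>0$ for which the open ball $B(\exp_p(-a\nu),a)\subset N\times\RR$ is disjoint from $\Sigma$.
\end{definition}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:inradius}]
After a reflection we may assume that $\nu$ points upward. Let $a<\min\{R,d(x,\partial\Omega)/2\}$, and write $\exp_{\hat x}(-a\nu)=(z,t_0)$. Then $\overline B(z,a)\subset\Omega$. On the ball $\{|\xi|\le a\}\subset T_zN$, with the metric pulled back by $\exp_z$, consider
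\[
\Phi(\xi):=u(\exp_z\xi)-\sqrt{a^2-|\xi|^2}.
\]

At an interior critical point of $\Phi$, the graph of $u\circ\exp_z$ is tangent to the upper half of a geodesic sphere of radius $a$ centered over the origin. By Hessian comparison, the principal curvatures of this sphere are at least $1/\tn a>\kappa$. The second fundamental form of the graph of a function $w$ is $-\Hess w/\sqrt{1+|\nabla w|^2}$. Hence $\Hess\Phi>0$ at the critical point.

Near $|\xi|=a$ the radial derivative of $\Phi$ is positive. So the indices of the zeros of $\nabla\Phi$ add up to $1$, by the Poincar\'e--Hopf theorem. Each index is $1$. Therefore $\Phi$ has exactly one critical point, and it is the global minimum.

Let $(\xi_0,\sqrt{a^2-|\xi_0|^2})$ be the initial velocity of the normal geodesic from $(z,t_0)$ to $\hat x$, parametrized on $[0,1]$. Then $|\xi_0|<a$ and $\Phi(\xi_0)=t_0$. By the Gauss lemma, $\xi_0$ is a critical point, so $\Phi\ge t_0$. Every point of $B((z,t_0),a)$ has the form $(\exp_z\xi,t)$ with $|\xi|<a$ and
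\[
t<t_0+\sqrt{a^2-|\xi|^2}\le u(\exp_z\xi).
\]
So the ball lies strictly below $\Sigma$, and $r_*(\hat x)\ge a$.

For $K>0$ and $\alpha=\sqrt KR<\pi/2$, we have $R^{-1}-\kappa=\sqrt K(\alpha^{-1}-\cot\alpha)\le\frac2\pi\sqrt K$.
\end{proof}

\section{Examples}\label{sec:examples}

These examples prove the optimality statements of all three theorems. Each extends to higher dimensions by taking a product with a Euclidean space.

\begin{example}[A segment and an arc]
Let $N=\Omega=\RR$, $K=0$, $\kappa=1$, $x=0$ and $y=r=\varepsilon\le2$. Then $\delta=r$. The graph of $u$ has curvature $|w'|$, where $w=u'/\sqrt{1+u'^2}$. So any smooth $1$-Lipschitz function $w$ with $|w|<1$ gives an admissible graph.

If $h<H_1(r)$, the minor unit circular arc from $(0,0)$ to $(r,h)$ has no vertical tangent, and its length is $\Lambda_1(r,h)$. Extend it by tangent rays. If $h>H_1(r)$, take a small $\eta>0$, put $b=(h-H_1(r))\sqrt{2\eta}$, and set
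\[
w(s)=1-\eta-\bigl(\min(s,r)-b\bigr)_+ .
\]
As $\eta\to0$, the graph over $[0,r]$ tends to a vertical segment of length $h-H_1(r)$ followed by a circular arc. Its difference in height tends to $h$, and its length tends to $h+E_1(r)$. In both cases, mollifying $w$ preserves the curvature bound.

So $\Lambda$ is optimal in Theorem~\ref{thm:sharp}. By the equality case of \eqref{eq:ratio}, so is $\Psi$, and the case $r=2$ shows that $C_*$ is optimal.
\end{example}

\begin{example}[Steep graphs]\label{ex:steep}
Take $\kappa_1<\kappa$ close to $\kappa$, with corresponding radius $R_1>R$, and numbers $0<p_0<p_1<R_1$. Let $\chi(p)$ be a smooth even cutoff, nonincreasing in $|p|$, equal to $1$ for $|p|\le p_0$ and to $0$ for $|p|\ge p_1$. Set
\[
\varphi(p):=1-K\int_0^p\chi\sn,\qquad w(p):=-\frac{\kappa_1}{\varphi(p)}\int_0^p\chi\cs,\qquad N:=(\RR^2,dp^2+\varphi^2dq^2).
\]
Then $\varphi(p)\ge\cs(\min(|p|,p_1))$. It follows that $|w|\le\kappa_1\tn p_1<1$, and that $N$ is complete with curvature $-\varphi''/\varphi\le K$. The band $|p|\le p_0$ has constant curvature $K$.

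Let $\gamma$ be the minimizing geodesic from $x=(-r/2,0)$ to $y=(r/2,0)$ along $q=0$. Define the even function $\psi$ by $\psi'=w/(\varphi\sqrt{1-w^2})$ and $\psi(\pm r/2)=0$. The curves $q=\psi(p)+\mathrm{const}$ have geodesic curvature $|(\varphi w)'|/\varphi\le\kappa_1$. Inside the band they are circular arcs of radius $R_1$. Put
\[
u:=M\bigl(q-\psi(p)\bigr).
\]
As $M\to\infty$, the second fundamental form of the graph tends to the curvature of the level curves in the horizontal direction, and its other entries tend to zero. The convergence is uniform, because these quantities do not depend on $q$ and are constant for $|p|\ge p_1$. So the curvature bound $\kappa$ holds for large $M$. Also $u(x)=u(y)=0$, so $d=r$.

Let $\Omega=B_\varepsilon(\gamma)$, and suppose that \eqref{eq:range} fails. There are two cases.
\begin{enumerate}[label=(\alph*)]
\item Suppose $r\le2R$ and $\varepsilon<\sag(r)$. Choose $p_0>r/2$. Then $\psi(0)$ is the value of $\sag(r)$ for the curvature $\kappa_1$, which exceeds $\varepsilon$ if $\kappa_1$ is close to $\kappa$. Since $\varepsilon<p_0$, the tube meets $\{p=0\}$ exactly where $|q|<\varepsilon$.
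\item Suppose $r>2R$. Choose $\kappa_1$ with $R_1<r/2$. On $[p_0,r/2]$ we have $|w|\ge\kappa_1\tn p_0$, so $\psi(0)\to\infty$ as $p_0\uparrow R_1$. The tube meets $\{p=0\}$ only where $|q|<\varepsilon/\cs R_1$. Fix $p_0$ so that $\psi(0)$ exceeds this number.
\end{enumerate}
In both cases $u\le-cM$ on $\Omega\cap\{p=0\}$, with $c>0$ independent of $M$. Every path from $x$ to $y$ in $\Omega$ crosses this set. So $d_\Sigma(\hat x,\hat y)\ge2cM$, which proves the converse in Theorem~\ref{thm:range}.
\end{example}

\begin{example}[The in-radius]
Take $\Omega=N$ in Example~\ref{ex:steep}. Near the point over $(0,\psi(0))$, the graphs converge smoothly as $M\to\infty$ to the vertical cylinder over a circular arc of radius $R_1$. A tangent ball on the concave side, with radius greater than $R_1$, contains points of this cylinder. So $\limsup r_*\le R_1$ at this point for one orientation. Letting $\kappa_1\uparrow\kappa$ shows that the term $R$ is optimal for every $K\ge0$.

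For the boundary term, let $\Omega=(-1,1)\cup(1,\infty)$ and $x=0$. Put $u(s)=Ms$ on the first interval and $u(s)=M(s-1-\eta)$ on the second. Then $A_\Sigma=0$ and $d(x,\partial\Omega)=1$. For the upward normal, $r_*(\hat x)\to1/2$ as $M\to\infty$ and then $\eta\downarrow0$.
\end{example}

\section{Applications}\label{sec:apps}

We return to the two-sided bound on $A_\Sigma$.

\begin{corollary}\label{cor:area}
Let $0<a\le R$, and let $S\subset\Sigma$ be a measurable set lying over points at distance at least $2a$ from $\partial\Omega$. Then the normal exponential map is injective on $S\times(-a,a)$, and
\[
2|S|\int_0^a(\cs t-\kappa\sn t)^n\,dt\le|B_a^{N\times\RR}(S)|.
\]
\end{corollary}
\begin{proof}
Suppose that $o=\exp_p(t\nu)=\exp_{p'}(t'\nu)$ with $p,p'\in S$ and $|t|,|t'|<a$. Theorem~\ref{thm:inradius}, for both orientations, gives $|t|=d(o,\Sigma)=|t'|$. Its proof shows that the sign of $t$ records whether $o$ is above or below the graph. So $t=t'$. If $t\ne0$, the two normal geodesics give critical points of the same function $\Phi$, so they coincide. Thus $p=p'$.

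By Riccati comparison, the Jacobian of the normal exponential map is at least $(\cs t-\kappa\sn|t|)^n$ for $|t|<R$. Integrate this bound over $S\times(-a,a)$.
\end{proof}

Suppose that the curvature of $N$ is also at least $-K$, and that $S$ lies in an ambient ball of given radius. Then Bishop's inequality bounds the right side. This gives the uniform area estimate \cite[Corollary 6.3]{Rez} with a constant independent of $\inj(N)$.

\appendix
\section{Comparison Principles}

The passage from $N$ to $X$ is a standard lifting construction; see \cite{AKP} for its general form.

\begin{proposition}\label{prop:comparison}
Let $X$ and $Y$ be as in Section~\ref{sec:curves}.
\begin{enumerate}[label=(\roman*)]
\item $Y$ is $\CAT(K)$. Any two of its points are joined by a unique geodesic, which is minimizing.
\item The distance $\rho$ from a point satisfies $\Hess\md\rho\ge(\cs\rho)g$ where $\rho<\pi/\sqrt K$.
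\item The distance $f$ from a geodesic segment of length less than $\pi/\sqrt K$ is $C^1$ where $0<f<\pi/(2\sqrt K)$. Where $f<\pi/(2\sqrt K)$, it satisfies $(\sn f)''\ge-K\sn f$ along unit speed geodesics, in the sense of distributions.
\end{enumerate}
\end{proposition}
\begin{proof}
By Rauch and Hessian comparison, $\exp_m$ is an immersion on $X$ and $\md|\xi|$ is strictly convex there. So the closed balls in $X$ about $m$, and their products with compact intervals, are convex, locally $\CAT(K)$, and contain no closed geodesic. A compact, locally $\CAT(K)$ geodesic space without closed geodesics is $\CAT(K)$ \cite[II.4.16]{BH}. These sets exhaust $Y$. The balls have diameter less than $\pi/\sqrt K$, so their geodesics are minimizing and unique \cite[II.1.4]{BH}. The same then holds in the product. This proves (i), and (ii) is Hessian comparison.

In (iii), the nearest point on the segment is unique, so $f$ is $C^1$ by the first variation formula. For $K=0$, the function $f$ is convex \cite[II.2.5]{BH}. For $K>0$, scale so that $K=1$. The Euclidean cone over $Y$ is $\CAT(0)$ \cite[II.3.14]{BH}, and the cone over the segment is convex in it. The distance from $(t,z)$ to this subcone is $t\sin f(z)$, which is therefore convex. Restricting to the flat sector over a geodesic gives $(\sin f)''+\sin f\ge0$.
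\end{proof}

\end{document}
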